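# Random walk on the dynamical Erdős–Rényi graph: limit profile and the exact threshold for cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random walk on dynamical percolation on $K_n$, with edge density $p$ and refresh rate $\mu$. Sousi and Thomas proved cutoff for $p=\lambda/n$ with $\lambda>1$ and $\mu\le(\log n)^{-20}/n$. We show that, for arbitrary $p$ and $\mu$, cutoff holds if and only if $np\log n\to\infty$ and $\mu=o(p\log n)$. We determine the total variation distance up to $o(1)$ at all times, throughout the cutoff regime and across the transition at $\mu\asymp p\log n$. For $p=\lambda/n$ with any $\lambda>0$, the cutoff window has order exactly $1/\mu$ and the profile is Gaussian. For $\lambda>1$ we also show that the walker mixes in time $O(n+1/\mu)$ from every initial environment.

## 1. Introduction

Each of the $N=\binom n2$ edges of the complete graph on $V=\{1,\dots,n\}$ refreshes independently at rate $\mu$. It then becomes open with probability $p$ and closed with probability $q=1-p$. At rate 1, a walker picks another vertex uniformly and moves there if the connecting edge is open. The model is due to Peres, Stauffer and Steif [PSS].

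The pair $(X,\eta)$ of walker and environment is a Markov chain. Its stationary law is $U\otimes\pi_p$, where $U$ is uniform on $V$ and $\pi_p$ is the law of $G(n,p)$. Let $t_{\rm mix}(\varepsilon)$ be its worst-case total variation mixing time. The parameters $p\in(0,1)$ and $\mu>0$ may depend on $n$. *Cutoff* means that $t_{\rm mix}(\varepsilon)/t_{\rm mix}(1/2)\to1$ for every $\varepsilon\in(0,1)$.

### Previous results

The strongest result I know of for this chain is that of Sousi and Thomas [ST]. For $p=\lambda/n$ with fixed $\lambda>1$, and $\mu\le(\log n)^{-20}/n$, they proved that
$$\big|\mu\, t_{\rm mix}(\varepsilon)-\tfrac32\log n\big|\le\log_{(M)}n$$
for every fixed $M$ and large $n$. Here $\log_{(M)}$ is the $M$-fold iterated logarithm. They remark that their method should adapt to $\lambda<1$.

Under the same assumptions they showed that the walker alone mixes within time $\mu^{-1}\log_{(M)}n$ from a typical initial environment, and suggested that this is not sharp. They obtained the order $1/\mu$ after averaging over a stationary initial environment independent of the starting vertex.

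The comparison theorem of Hermon and Sousi [HS] covers all $p$. On $K_n$, for $\mu\le1$, it gives $t_{\rm mix}=O(\log n/(\mu p))$, which does not decide cutoff. Cutoff inherited from a slow environment has also been proved for spin systems on subcritical dynamical percolation on tori [SV].

### New results

**From now on time is measured in units of $1/\mu$. Only mixing times are stated in the original units.** Edges therefore refresh at rate 1, and the walker crosses each incident open edge at rate $r$, where
$$r=\frac1{(n-1)\mu}.\qquad\text{Put}\qquad \kappa=\frac{npr}{1+2r}=\frac{np}{2+(n-1)\mu}.$$
For an initial state $(x,\eta_0)$, let $m_t$ be the law of $(X_t,\eta_t)$ and $\nu_t$ the law of $\eta_t$. Define
$$d(t)=\max_{x,\eta_0}\|m_t-U\otimes\pi_p\|_{\rm TV},\qquad \Delta(t)=\max_{x,\eta_0}\|m_t-U\otimes\nu_t\|_{\rm TV}.$$
Let $p_*=\min(p,q)$ and $t_*=\min\{\frac12\log(N/p_*),\log N\}$. For $a\in[0,1]$, set
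$$D(a,t)=\sum_{j=0}^N\Big(\mathrm{Bin}_{N,\,p_*}(j)-(1-a)\,\mathrm{Bin}_{N,\;p_*+(1-p_*)e^{-t}}(j)\Big)_+ ,$$
where $\mathrm{Bin}$ denotes the binomial mass function.

**Theorem 1 (profile).** *Suppose that $np\log n\to\infty$, or $np\log n\to0$, or $n\mu\to\infty$. Then*
$$\sup_{t\ge0}\big|d(t)-D(e^{-\kappa t},t)\big|\to0.$$

**Theorem 2 (cutoff criterion).** *For arbitrary sequences $p$ and $\mu$, cutoff holds if and only if $\kappa\log n\to\infty$, that is, if and only if*
$$np\log n\to\infty\quad\text{and}\quad\mu=o(p\log n).$$
*In that case $\mu\,t_{\rm mix}(\varepsilon)=t_*+O_\varepsilon(1)$.*

**Corollary 3.** *Let $p=\lambda/n$ with any fixed $\lambda>0$, and fix $s\in\mathbb R$ and $\varepsilon\in(0,1)$.*

*(a) If $n\mu=o(\log n)$, then $d(\frac32\log n+s)\to\operatorname{erf}\big(e^{-s}/(4\sqrt\lambda)\big)$. Hence*
$$\mu\,t_{\rm mix}(\varepsilon)=\tfrac32\log n-\log\big(4\sqrt\lambda\,\operatorname{erf}^{-1}(\varepsilon)\big)+o(1).$$

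*(b) If $n\mu/\log n\to\beta\in(0,\infty]$, then*
$$\frac{t_{\rm mix}(\varepsilon)}n\to\max\Big\{\frac3{2\beta},\ \frac1\lambda\log\frac1\varepsilon\Big\}.$$
*If $\beta<\infty$, then with $v=e^{-s}/\sqrt{2\lambda}$ and $\mathcal N$ standard normal,*
$$d(\tfrac32\log n+s)\to\mathbb E\Big(1-\big(1-e^{-3\lambda/(2\beta)}\big)e^{v\mathcal N-v^2/2}\Big)_+ .$$

**Theorem 4 (the walker, from every environment).** *Let $p=\lambda/n$ with $\lambda>1$. There are $c>0$ and $n_0$, depending only on $\lambda$, such that for all $n\ge n_0$, $\mu>0$ and $t\ge0$,*
$$e^{-3\kappa t}-\frac1n\le\max_{x,\eta_0}\|\mathbb P_{x,\eta_0}(X_t\in\cdot)-U\|_{\rm TV}\le\Delta(t)\le2e^{-c\kappa t}.$$
*Thus for $1/n\le\varepsilon\le1/4$ the worst-case $\varepsilon$-mixing time of the walker has order $(n+1/\mu)\log(1/\varepsilon)$.*

Two questions are left open. One is the profile when $np\asymp1/\log n$ and $\mu=O(1/n)$, where Theorem 2 shows that there is no cutoff. The other is whether Theorem 4 holds for $\lambda\le1$.

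### Method

We compare $m_t$ with the moving measure $U\otimes\nu_t$ instead of the stationary measure. The density of $m_t$ with respect to $U\otimes\nu_t$ is at most $n$, however far the environment is from equilibrium. We bound the decay of this density along three-step paths: open an edge, cross it, close it. This is in the spirit of the comparison method [DS].

Theorems 1 and 2 use no structural facts about random graphs. Theorem 4 uses one, a theorem of Krivelevich [K].

## 2. Preliminaries

Give each edge three independent Poisson processes: *opening marks* of rate $p$, *closing marks* of rate $q$, and *rings* of rate $r$. A mark is a refresh, and sets the state of the edge. The walker crosses an incident edge when that edge rings while open. Let $(\mathcal F_t)$ be the resulting filtration, and let $P_t$ and $Q$ be the semigroup and generator of $(X,\eta)$. Write $\eta+e$ for $\eta$ with $e$ opened.

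Given the trajectory of the environment, the walker is a time-inhomogeneous Markov chain with symmetric rates. Its transition matrices $K_{u,v}$ are therefore doubly stochastic. Hence
$$\rho_t:=U\otimes\nu_t$$
is the law at time $t$ of the chain started from $U\otimes\delta_{\eta_0}$. In particular $\Delta$ is non-increasing. The measure $\nu_t$ is a product measure, under which $e$ is open with probability
$$\alpha_e=\theta p+e^{-t}\eta_0(e),\qquad\text{where }\theta=1-e^{-t}.$$

We will use the elementary inequalities
$$\kappa\le np\min(1,r)\le3\kappa. \tag{1}$$
If $x$ is isolated in $\eta_0$, then
$$\mathbb P_{x,\eta_0}(\text{no jump by time }t)\ge e^{-np\min(1,r)t}\ge e^{-3\kappa t}. \tag{2}$$
Indeed, no edge at $x$ gets an opening mark with probability at least $e^{-npt}$. Also, the probability in (2) equals $\mathbb E\exp(-r\int_0^t\deg_{\eta_u}(x)\,du)$, which is at least $e^{-nprt}$ by Jensen's inequality.

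The environment is a biased walk on a hypercube. The Gaussian profile in the unbiased case goes back to [DGM]. Let $\eta^*$ be the all-open configuration if $p\le1/2$, and the all-closed one otherwise. Put
$$\sigma(t)=\frac{Ne^{-2t}}{p_*+e^{-t}}.$$

**Lemma 5.** *Below, $C$ is an absolute constant.*

1. *$\max_{\eta_0}\sum_\eta\big(\pi_p(\eta)-(1-a)\nu_t(\eta)\big)_+=D(a,t)$, and the maximum is attained at $\eta^*$.*
2. *$1-C/\sigma(t)\le D(0,t)\le C\sqrt{\sigma(t)}$. Changing $\eta_0$ on at most $n$ edges changes $\nu_t$ by at most $C\sqrt{\sigma(t)/n}$ in total variation.*
3. *If $p=\lambda/n$, then $D(a,\frac32\log n+s)\to\mathbb E(1-(1-a)e^{v\mathcal N-v^2/2})_+$, where $v=e^{-s}/\sqrt{2\lambda}$.*

*Proof.* By symmetry assume $p\le1/2$. Under $\pi_p$, the ratio $\nu_t/\pi_p=\prod_e\Lambda_e$ is a product of independent mean-one variables with values in $[\theta,\theta+e^{-t}/p]$. If $\eta_0(e)=1$, then $\Lambda_e$ takes only the two endpoint values, so it maximises the expectation of every convex function among such variables.

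The sum in part 1 is $\mathbb E(1-(1-a)\prod_e\Lambda_e)_+$, and the integrand is convex in each factor. So $\eta^*$ is a maximiser. For $\eta^*$ the ratio depends only on the number of open edges, which gives the formula for $D$.

For part 2, the mean numbers of open edges under $\nu_t$ (started from $\eta^*$) and under $\pi_p$ differ by at least $Ne^{-t}/2$. Both variances are at most $N(p+e^{-t})$, so Chebyshev's inequality gives the lower bound. Next let $y=\theta p+e^{-t}$ and $z\in\{p,\theta p\}$. The squared Hellinger distance between the Bernoulli laws with these parameters is at most
$$\frac{(y-z)^2}{y}+\frac{(y-z)^2}{1-z}\le\frac{5\sigma(t)}N.$$
Squared Hellinger distance is subadditive over products and bounds the squared total variation distance. This gives both upper bounds.

In part 3, the variables $\Lambda_e-1$ are i.i.d., centred and uniformly $o(1)$. Their total variance is $Ne^{-2t}q/p\to v^2$. So their sum converges in law to $v\mathcal N$, and the sum of their squares converges in probability to $v^2$. Thus $\sum_e\log\Lambda_e$ converges in law to $v\mathcal N-v^2/2$. ∎

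The function $D$ is non-decreasing and 1-Lipschitz in $a$. From part 1,
$$\max\{a,D(0,t)\}\le D(a,t)\le\min\{1,a+D(0,t)\},\qquad D(0,t)\le d(t)\le D(0,t)+\Delta(t). \tag{3}$$
Also $\frac12\log N\le t_*\le\log N$, and for $s\ge0$,
$$\sigma(t_*+s)\le e^{-s},\qquad\sigma(t_*-s)\ge e^s/2. \tag{4}$$

## 3. Dissipation relative to $\rho_t$

Fix $\eta_0$. Let $h_t\rho_t$ be a signed measure evolving under the chain, and let $\phi$ be smooth on the range of $h_t$. Both $h_t\rho_t$ and $\rho_t$ solve the forward equation. Differentiating gives, for $t>0$, the standard identity
$$-\frac d{dt}\rho_t[\phi(h_t)]=\sum_{\xi\ne\xi'}\rho_t(\xi)\,Q(\xi,\xi')\,B_\phi\big(h_t(\xi),h_t(\xi')\big), \tag{5}$$
where $B_\phi(a,b)=\phi(a)-\phi(b)-\phi'(b)(a-b)$. For convex $\phi$ all terms are non-negative.

We use the following local notation. Fix $e=xy$ and the states of all other edges, and write $\alpha=\alpha_e$. Let $a_i$ and $b_i$ be the values of $h_t$ when $e$ is in state $i\in\{0,1\}$ and the walker is at $x$ and at $y$, respectively. Up to a common factor, the weights $\rho_tQ$ of opening, crossing and closing $e$ are
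$$(1-\alpha)p,\qquad\alpha r,\qquad\alpha q.$$
The common factor is $1/n$ times the $\nu_t$-probability of the states of the other edges.

Call a function $h$ *centred* if $\sum_xh(x,\eta)=0$ for every $\eta$. The evolution preserves this property, because the environment is autonomous.

**Lemma 6.** *If $h_u$ is centred and $0\le u\le t$, then*
$$\|h_t\|_{L^2(\rho_t)}\le e^{-(1-p/2)\kappa(t-u-1)}\,\|h_u\|_{L^2(\rho_u)}.$$

*Proof.* Take $\phi(a)=a^2$. Put $w=(1-\alpha)p+\alpha q$ and $g_i=a_i-b_i$. The transitions that open, cross or close $e$ with the walker at $x$ or $y$ contribute
$$\mathcal D_e=w\big[(a_0-a_1)^2+(b_0-b_1)^2\big]+2\alpha rg_1^2\ \ge\ \tfrac w2(g_0-g_1)^2+2\alpha rg_1^2.$$
So $g_1^2\le\mathcal D_e/(2\alpha r)$, and by Cauchy–Schwarz $g_0^2\le(\frac2w+\frac1{2\alpha r})\mathcal D_e$. Since $\alpha\ge\theta p$ and $w/(1-\alpha)\ge p+\alpha q\ge\theta p(1+q)$,
$$(1-\alpha)g_0^2+\alpha g_1^2\le\Big(\frac{2(1-\alpha)}w+\frac1{2\alpha r}\Big)\mathcal D_e\le\frac{2+1/r}{\theta p(1+q)}\,\mathcal D_e=\frac{n\,\mathcal D_e}{(2-p)\theta\kappa}.$$
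Different edges use different transitions. Hence (5) gives
$$-\frac d{dt}\|h_t\|^2\ge\frac1n\sum_e\nu_t[\mathcal D_e]\ge\frac{(2-p)\theta\kappa}{n^2}\sum_{\{x,y\}}\nu_t\big[(h_t(x,\cdot)-h_t(y,\cdot))^2\big]=(2-p)\theta\kappa\,\|h_t\|^2,$$
where the last step uses centring. For $u>0$, integrate using $\int_u^t(1-e^{-v})\,dv\ge t-u-1$.

For $u=0$, note that $h_v$ is the conditional expectation of $h_0(X_0,\eta_0)$ given $(X_v,\eta_v)$, for the chain started from $\rho_0$. So $\|h_v\|\le\|h_0\|$, and we let $v\downarrow0$. ∎

Apply the lemma to $m_t-\rho_t$, whose density has squared norm $n-1$ at time 0. By Cauchy–Schwarz,
$$\Delta(t)\le\tfrac12\sqrt n\,e^{-(1-p/2)\kappa(t-1)},\qquad\mathbb P_{x,\eta_0}(X_t=x)\le\tfrac1n+e^{-(1-p/2)\kappa(t-1)}. \tag{6}$$
In the regime of [ST] we have $\kappa\to\lambda/2>1/2$. There, (3), (6) and Lemma 5 already prove Corollary 3(a). The other regimes need two more lemmas.

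**Lemma 7.** *If $0<s<t$ and $A\in\mathcal F_{t-s}$, then $\sum_\eta|\mathbb P(A,\eta_t=\eta)-\mathbb P(A)\nu_t(\eta)|\le e^{-s/2}$.*

*Proof.* For $u\ge t-s$ let $f_u(\eta)=\mathbb P(A\mid\eta_u=\eta)$. Write $\nabla_e$ for the difference between the two states of $e$. Identity (5), applied to the environment alone, gives
$$-\frac d{du}\operatorname{Var}_{\nu_u}(f_u)=\sum_e\big((1-\alpha_e)p+\alpha_eq\big)\nu_u[(\nabla_ef_u)^2]\ge\sum_e\alpha_e(1-\alpha_e)\,\nu_u[(\nabla_ef_u)^2].$$
The last sum is at least $\operatorname{Var}_{\nu_u}(f_u)$, by the Efron–Stein inequality. So $\operatorname{Var}_{\nu_t}(f_t)\le e^{-s}$, and Cauchy–Schwarz finishes the proof. ∎

Now let $h_t=m_t/\rho_t$, which is positive for $t>0$, and let $\mathcal H(t)=\rho_t[h_t\log h_t]$. Since $\sum_xh_t(x,\eta)=n$ for every $\eta$,
$$0\le\mathcal H(t)\le\log n. \tag{7}$$
Let $\mathcal I(t)$ be the mutual information of $X_t$ and $\eta_t$.

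**Lemma 8.**

1. *There is a universal function $\psi\ge0$, with $\psi(M)\to\infty$ as $M\to\infty$, such that for $p\le1/2$, $t\ge1$ and $M\ge1$,*
$$-\mathcal H'(t)\ge\tfrac1{16}\,\kappa\,\psi(M)\,\rho_t\big[h_t\mathbf 1\{h_t>2M\}\big].$$
2. *For all $p$ and all $t>0$, $-\mathcal H'(t)\ge\mathcal I(t)$.*

*Proof.* Use (5) with $\phi(a)=a\log a$. Then $B(a,b)=a\log(a/b)-a+b$, which is homogeneous of degree one.

For part 1, define
$$\psi(M)=\inf\{B(1,z_1)+B(z_1,z_2)+B(z_2,z_3):\ z_1,z_2>0,\ 0<z_3\le1/M\}.$$
The bound $B(a,b)\le L$ forces $b\ge ae^{-1-L/a}$, a positive increasing function of $a$. Applying this three times shows that $\psi(M)\to\infty$. Taking $z_1=z_2=1$ shows that $B(1,z)\ge\psi(M)$ for $z\le1/M$.

To the ordered pair $(x,y)$ assign the terms
$$\mathcal D_{x,y}=(1-\alpha)p\,B(a_0,a_1)+\alpha r\,B(a_1,b_1)+\alpha q\,B(b_1,b_0).$$
Different ordered pairs use different transitions. Put $w_0=p\min(1,r)/4$. Since $\alpha\ge p/2$ and $q\ge1/2$, all three coefficients are at least $(1-\alpha)w_0$. The middle one is also at least $\alpha w_0$. Therefore
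$$\mathcal D_{x,y}\ge\tfrac12w_0\,\psi(M)\big[(1-\alpha)a_0\mathbf 1\{a_0\ge Mb_0\}+\alpha a_1\mathbf 1\{a_1\ge Mb_1\}\big],$$
and so
$$-\mathcal H'(t)\ge\frac{w_0\psi(M)}{2n}\sum_{x\ne y}\nu_t\big[h_t(x,\cdot)\,\mathbf 1\{h_t(x,\cdot)\ge Mh_t(y,\cdot)\}\big].$$
For each $\eta$, at least $n/2$ vertices $y$ have $h_t(y,\eta)\le2$. Together with (1), this proves part 1.

For part 2, fix any vertex $x$, any edge $e$ and the states of the other edges. Let $a_0,a_1$ be the two values of $h_t(x,\cdot)$. The entropy of this function in the coordinate $e$ is
$$\operatorname{Ent}_e=\min_{z>0}\big[(1-\alpha)B(a_0,z)+\alpha B(a_1,z)\big].$$
Averaging the choices $z=a_1$ and $z=a_0$ with weights $p$ and $q$ gives
$$\operatorname{Ent}_e\le(1-\alpha)p\,B(a_0,a_1)+\alpha q\,B(a_1,a_0).$$
The right side is the contribution to (5) of refreshing $e$. For a product measure, entropy satisfies $\operatorname{Ent}_{\nu_t}\le\sum_e\nu_t[\operatorname{Ent}_e]$ [BLM, Chapter 4]. Hence
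$$-\mathcal H'(t)\ge\frac1n\sum_x\operatorname{Ent}_{\nu_t}\big(h_t(x,\cdot)\big)=\mathcal I(t).\qquad∎$$

## 4. The walker decouples from the environment

**Proposition 9.**

*(a) If $\liminf r>0$ and $\liminf np>0$, then $\Delta(\frac12\log n)\to0$.*

*(b) If $np\to0$, then, uniformly in $t$,*
$$\Delta(t)\le\exp\big(-(1-p/2)\,\kappa\,(t-1.2\log n)\big)+o(1).$$

*Proof.* All estimates are uniform in the initial state.

(a) Here $\liminf\kappa>0$. When $p>1/2$, $\kappa$ has order $n$ and (6) suffices. So assume $p\le1/2$, and fix a large $M$. By (7) and Lemma 8, there is $u\in[1,1+\frac14\log n]$ with
$$\rho_u[h_u\mathbf 1\{h_u>2M\}]\le\frac{64}{\kappa\psi(M)}.$$
Write $h_u=f+g$ with $f=h_u\mathbf 1\{h_u\le2M\}$. Let a bar denote the average over the walker's position. Then
$$h_u-1=(f-\bar f)+(g-\bar g).$$
The first term is centred and bounded by $2M$, so Lemma 6 applies to it. The second has $L^1$ norm at most $2\rho_u[g]$, and the evolution does not increase $L^1$ norms. At $t=\frac12\log n$ this gives
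$$\|m_t-\rho_t\|_{\rm TV}\le Me^{-\kappa(\frac14\log n-2)/2}+\frac{64}{\kappa\psi(M)}.$$
Let $n\to\infty$ and then $M\to\infty$.

(b) We may assume $t\ge1.2\log n$. By (7) and Lemma 8, there is $u\in[1.05\log n,\,1.1\log n]$ with $\mathcal I(u)\le20$. Under $\nu_u$, each fixed vertex is non-isolated with probability at most $\varepsilon_n:=np+n^{-0.05}=o(1)$.

Any two probability measures $m,m'$ satisfy $m(A)\log(1/m'(A))\le\mathrm{KL}(m\|m')+\log2$ for every event $A$. Apply this to $m_u$ and the product of its marginals:
$$\mathbb P(X_u\text{ is not isolated in }\eta_u)\le\frac{20+\log2}{\log(1/\varepsilon_n)}=o(1).$$

We now use the relabelling idea of [ST, Section 5]. Suppose $x$ and $y$ are both isolated in $\eta$. The transposition of $x$ and $y$ maps the chain started at $(x,\eta)$ to the chain started at $(y,\eta)$. It fixes every state in which $x$ and $y$ are isolated and the walker is elsewhere. A vertex that starts isolated is non-isolated at any given later time with probability at most $np$. Hence, with $s=t-u$,
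$$\|P_s((x,\eta),\cdot)-P_s((y,\eta),\cdot)\|_{\rm TV}\le2np+\mathbb P_{x,\eta}(X_s\in\{x,y\}).$$

Take $(x,\eta)=(X_u,\eta_u)$, and take $y$ uniform and independent of it. Then $(y,\eta_u)$ has law $\rho_u$, and both vertices are isolated with probability $1-o(1)$. Averaging and using (6) gives
$$\|m_t-\rho_t\|_{\rm TV}\le e^{-(1-p/2)\kappa(t-u-1)}+o(1).\qquad∎$$

## 5. The profile and the cutoff criterion

### Proof of Theorem 1

It suffices to prove $d(t)-D(e^{-\kappa t},t)\to0$ for an arbitrary sequence $t=t_n$, and we may pass to subsequences. If $\sigma(t)\to\infty$, both terms tend to 1 by Lemma 5 and (3). So assume $\sigma(t)=O(1)$. By (4), for large $n$,
$$t\ge t_*-O(1)\ge\tfrac12\log n.$$
We may also assume that either $r\to0$, which is the case $n\mu\to\infty$, or $\liminf r>0$.

**Case 1: $r\to0$.** Put $s=\sqrt{\log n}$ and $k=npr=(1+o(1))\kappa$.

*Upper bound.* We postpone revealing refreshed edges, in the spirit of the regeneration arguments of [PSS, HS]. Call an edge *hidden* if it has been refreshed and has not rung since its latest refresh. Let $\zeta_u(e)=*$ if $e$ is hidden at time $u$, and $\zeta_u(e)=\eta_u(e)$ otherwise.

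Then $(X,\zeta)$ is a Markov chain. Each coordinate of $\zeta$ becomes $*$ at rate 1. At a ring, a $*$ is replaced by a fresh Bernoulli($p$) value before the walker tries to cross. Given the history of this chain up to time $t$, we obtain $\eta_t$ by filling in the stars of $\zeta_t$ independently. The process $\zeta$ is autonomous, and given $\zeta$ and the rings the walker moves by transpositions of $V$. So a walker that is uniform and independent of $\zeta$ remains so.

At any time $u\ge s$, edges are hidden independently, each with probability at least $1-r-e^{-s}$. Put $\varepsilon_n=r+e^{-s}+n^{-1/4}$. Call $\zeta$ *bad* if some vertex has fewer than $(1-\varepsilon_n)n$ hidden edges. By Hoeffding's inequality, $\mathbb P(\zeta_u\text{ is bad})\le1/n$ for all $u\ge s$ and large $n$.

Let $\tau$ be the first time after $s$ at which the walker crosses an edge that was hidden just before. Such crossings have intensity at most $k$, and at least $(1-\varepsilon_n)k$ when $\zeta$ is not bad. In particular, for $u>s$,
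$$\frac d{du}\mathbb P(\tau>u)\le-(1-\varepsilon_n)k\big(\mathbb P(\tau>u)-1/n\big).$$
Put $t'=\min\{t-s,\ s+k^{-1}\log n\}$ and $A=\{\tau\le t'\}$. Since $s=o(t)$,
$$\mathbb P(A^c)\le e^{-(1-\varepsilon_n)k(t'-s)}+\tfrac1n\le e^{-\kappa t}+o(1),\qquad\mathbb P(A,\ \zeta_{\tau-}\text{ is bad})\le\tfrac{\log n}n.$$

Condition on the value of $\tau\le t'$ and on $(X_{\tau-},\zeta_{\tau-})=(x,\zeta)$, with $\zeta$ not bad. The new state is $(y,\zeta')$. Here $y$ is uniform among the vertices joined to $x$ by hidden edges, and $\zeta'$ differs from $\zeta$ only at $xy$. We make two replacements.

- Replace $\zeta'$ by $\zeta$. The two chains coalesce if $xy$ refreshes before it rings. Since $t-\tau\ge s$, the law at time $t$ changes by at most $r+e^{-s}$.
- Replace $y$ by a uniform vertex of $V$. This changes the law by at most $\varepsilon_n$.

After these replacements, $X_t$ is uniform and independent of $\eta_t$. So $\mathbb P(A,(X_t,\eta_t)\in\cdot)$ is within $o(1)$ in $\ell^1$ of $U\otimes\nu'$, for some measure $\nu'$. Taking marginals and applying Lemma 7 shows that $\nu'$ is within $o(1)$ of $\mathbb P(A)\nu_t$. Therefore, uniformly in the initial state,
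$$\|m_t-U\otimes\pi_p\|_{\rm TV}=\sum(U\otimes\pi_p-m_t)_+\le\sum_\eta\big(\pi_p(\eta)-\mathbb P(A)\nu_t(\eta)\big)_++o(1)\le D(e^{-\kappa t},t)+o(1).$$

*Lower bound.* If $\kappa t\to\infty$, use (3). Otherwise assume $\kappa t=O(1)$, so that $ks\to0$. Start the walker at $x$, and let $\eta_0$ be $\eta^*$ with all edges at $x$ closed.

Let $A'$ be the event that the walker does not jump by time $t-s$. By (2), $\mathbb P(A')\ge e^{-kt}=e^{-\kappa t}-o(1)$. Also $\mathbb P(A',X_t\ne x)\le ks$, since an open edge at $x$ must ring during $[t-s,t]$.

For a set $\mathcal S$ of environments, test on $(V\setminus\{x\})\times\mathcal S$ and apply Lemma 7:
$$d(t)\ge\pi_p(\mathcal S)-\tfrac1n-\mathbb P\big((A')^c,\eta_t\in\mathcal S\big)-ks\ge\pi_p(\mathcal S)-(1-e^{-\kappa t})\nu_t(\mathcal S)-o(1).$$
By part 2 of Lemma 5, replacing $\eta_0$ by $\eta^*$ changes $\nu_t$ by $o(1)$. Maximising over $\mathcal S$ gives $d(t)\ge D(e^{-\kappa t},t)-o(1)$.

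**Case 2: $\liminf r>0$ and $np\log n\to\infty$.** Here $\kappa\asymp np$, so $\kappa\log n\to\infty$ and $\kappa t\to\infty$. By (3), it suffices to show that $\Delta(t)\to0$. If $\liminf np>0$, this is Proposition 9(a). If $np\to0$, then $t\ge t_*-O(1)\ge1.4\log n$, and Proposition 9(b) applies.

**Case 3: $\liminf r>0$ and $np\log n\to0$.** Here $\kappa\asymp np$ and $\kappa\log n\to0$. If $t\le3\log n$ then $e^{-\kappa t}\to1$, and if $t\ge3\log n$ then $D(0,t)\to0$. In both cases (3) and Proposition 9(b) give
$$D(e^{-\kappa t},t)=e^{-\kappa t}+o(1),\qquad d(t)\le e^{-\kappa t}+o(1).$$

For the lower bound we may assume $\kappa t=O(1)$, so $npt=O(1)$. Start at $x$ in the empty graph. Call an edge at $x$ *odd* if it opens by time $t$ and rings an odd number of times during its first open period. That period has an exponential length of rate $q$. So the edges at $x$ are odd independently, each with probability $(1-e^{-pt})\,r/(q+2r)$. None is odd with probability $e^{-\kappa t}+o(1)$.

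Each of the following events has probability $o(1)$.

- Some edge at $x$ opens twice by time $t$. The probability is at most $n(pt)^2$.
- Some edge at $x$ is open at time $t$. The probability is at most $np$.
- Some edge at $x$ opens by time $t$, and an adjacent edge is open at some time during its first open period. The probability is at most $npt\cdot2np(1+1/q)$.

If none of them occurs and no edge is odd, then $X_t=x$. Thus $d(t)\ge\mathbb P(X_t=x)-1/n\ge e^{-\kappa t}-o(1)$. ∎

### Proof of Theorem 2

The two forms of the condition agree because $1/\kappa=2/(np)+(n-1)\mu/(np)$.

Suppose $\kappa\log n\to\infty$. Then Theorem 1 applies, and gives $d(t_*\pm s)=D(0,t_*\pm s)+o(1)$ for fixed $s$. By Lemma 5 and (4), $\mu\,t_{\rm mix}(\varepsilon)=t_*+O_\varepsilon(1)$. Since $t_*\to\infty$, there is cutoff.

Otherwise, pass to a subsequence along which $\kappa\log n=O(1)$. By (1), we may assume that $r\to0$ or $np\to0$. Use Theorem 1 in the first case and Proposition 9(b) in the second. With (3), (4) and Lemma 5, they give $d(C/\kappa)\le1/2$ for some constant $C$ and large $n$. On the other hand, (2) gives $d(t)\ge e^{-3\kappa t}-1/n$. So along this subsequence, for fixed $\varepsilon<1/2$,
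$$\liminf\frac{t_{\rm mix}(\varepsilon)}{t_{\rm mix}(1/2)}\ge\frac1{3C}\log\frac1{2\varepsilon}.$$
This exceeds 1 for small $\varepsilon$, so there is no cutoff. ∎

### Proof of Corollary 3

At $t=\frac32\log n+s$, we have $\kappa t\to\infty$ in case (a) and $\kappa t\to3\lambda/(2\beta)$ in case (b). Both profiles now follow from Theorem 1 and part 3 of Lemma 5, using $\mathbb E(1-e^{v\mathcal N-v^2/2})_+=\operatorname{erf}(v/\sqrt8)$.

In case (b), the original time $un$ corresponds to $t=un\mu$, and then $\kappa t\to\lambda u$. By Theorem 1, Lemma 5, (3) and (4), $d(t)\to1$ if $u<3/(2\beta)$ and $d(t)\to e^{-\lambda u}$ if $u>3/(2\beta)$. This gives the limit of $t_{\rm mix}(\varepsilon)/n$. ∎

## 6. Proof of Theorem 4

Let $p=\lambda/n$ with $\lambda>1$, and let $n$ be large. Constants in this section depend only on $\lambda$, and in particular not on $r$. By (1), $\kappa\asymp\min(1,r)$. The lower bound in Theorem 4 follows from (2). The upper bound rests on the fact that the walker cannot be confined to a small set.

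**Lemma 10.** *There are $T,\varepsilon_0,c>0$ with the following property. If $0\le g\le1$ and $\sum_xg(x,\eta)\le\varepsilon_0n$ for every $\eta$, then $P_Tg\le1-c\min(1,r)$ everywhere.*

*Proof of Theorem 4, given Lemma 10.* Let $f$ be centred with $\|f\|_\infty\le1$. Then $P_tf$ is centred, since $\rho_t[f]=0$. Apply Lemma 6 with $h_0=P_tf(\cdot,\eta_0)$, and note that $\|h_0\|^2=\rho_t[h_tf]\le\|h_t\|$. This gives
$$\|P_tf(\cdot,\eta_0)\|_{L^2(U)}\le e^{-\kappa(t-1)/2}\qquad\text{for every }\eta_0.$$
So for $t\ge C/\kappa$ we have $\sum_x|P_tf(x,\eta)|\le\varepsilon_0n/2$ for every $\eta$.

If also $\|P_tf\|_\infty\ge1/2$, then Lemma 10 applies to $g=|P_tf|/\|P_tf\|_\infty$, and gives
$$\|P_{t+T}f\|_\infty\le\big(1-c\min(1,r)\big)\|P_tf\|_\infty.$$
Iterating, $\|P_{t_1}f\|_\infty\le1/2$ with $t_1=C'/\kappa$. Since $f$ was arbitrary, $\|P_tf\|_\infty\le2^{-\lfloor t/t_1\rfloor}$ for all $t$.

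Finally, for a set $A$ of states take $f(x,\eta)=\mathbf 1_A(x,\eta)-\frac1n\sum_z\mathbf 1_A(z,\eta)$. Then $P_tf(x,\eta_0)=m_t(A)-\rho_t(A)$. Hence $\Delta(t)\le2\cdot2^{-t/t_1}$. ∎

### Proof of Lemma 10

We show that the walker has a fair chance of crossing a newly opened edge into an expander and then escaping from that edge.

**Setup.** Fix $\lambda'\in(1,\lambda)$. Krivelevich [K, Corollary 1] proved that there is $\gamma_0>0$ such that, with high probability, $G(n,\lambda'/n)$ contains an induced bounded-degree $\gamma_0$-expander on at least $\gamma_0n$ vertices. Expansion means that every set $A$ of at most half its vertices has at least $\gamma_0|A|$ outside neighbours within the expander.

By Cheeger's inequality, there is then a constant $\gamma\in(0,1)$ such that the vertex set $H$ of the expander satisfies
$$|H|\ge\gamma n,\qquad\gamma\sum_{y\in H}(f(y)-f_H)^2\le\sum_{\text{edges }zz'}(f(z)-f(z'))^2\quad\text{for all }f:V\to\mathbb R. \tag{8}$$
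Here $f_H$ is the average of $f$ on $H$. Property (8) is preserved when edges are added.

Choose $t_0$ and $\delta\in(0,1/2)$ with $e^{-t_0}\le\gamma/16$ and $\lambda(1-e^{-t_0})e^{-3\delta}\ge\lambda'$. Set
$$T=t_0+3\delta,\quad I=[t_0,T],\quad J=[t_0+\delta,\,t_0+2\delta],\quad\ell=\delta\min(1,1/r),\quad\varepsilon_0=\gamma^2\delta/32.$$
Note that $r\ell=\delta\min(1,r)\le1$.

Call a trajectory of the environment *good* if both of the following hold.

- The graph of edges open throughout $I$ has a set $H$ satisfying (8).
- Each vertex has at most $\gamma n/8-1$ incident edges that are open at some time in $I$.

Edges evolve independently. Each is open throughout $I$ with probability at least $\lambda'/n$, and is open at some time in $I$ with probability at most $\gamma/16+3p$. So, uniformly in $\eta_0$, the trajectory is good with probability at least $1/2$.

Fix the initial state $(x_0,\eta_0)$. Put $g_u=P_{T-u}\,g$ and $F_u=1-g_u$. Then $F_u(X_u,\eta_u)$ is a $[0,1]$-valued martingale. By double stochasticity,
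$$\sum_zg_u(z,\eta)\le\varepsilon_0n\qquad\text{for all }u,\eta. \tag{9}$$
Define
$$S=\int_J\mathbb E\Big[\sum_{y\ne X_u}\mathbf 1\{X_uy\text{ is closed throughout }[u-\ell,u]\}\,F_u(y,\eta_u+X_uy)\Big]du.$$
Step 1 shows that $\mathbb EF_T(X_T,\eta_T)\ge c\,r\ell\,(S/n)^2$. Steps 2 and 3 show that $S\ge cn$. Together these prove the lemma.

**Step 1: counting crossings of new edges.** Call an edge *ready* at time $u$ if it is closed at $u-\ell$, open at $u$, and does not ring in $(u-\ell,u)$. Let $R_u$ be the number of ready edges at $X_{u-}$. Let $Z$ be the number of times in $J$ at which the walker crosses a ready edge. The compensator of this count is $\hat Z=r\int_JR_u\,du$.

Condition on $\mathcal F_{u-\ell}$, on all rings in $(u-\ell,u)$, and on the marks of the edges that ring in this interval. This determines $X_{u-}$. Each remaining edge that was closed at $u-\ell$ is ready independently, with probability $p'=p(1-e^{-\ell})$. So, given $\mathcal F_{u-\ell}$, the variable $R_u$ is dominated by a binomial with parameters $n$ and $p\ell$.

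It follows that $\mathbb ER_u\le\lambda\ell$ and $\mathbb ER_u^2\le C\ell$, and that $\mathbb E[R_uR_v]\le(\lambda\ell)^2$ when $|u-v|\ge\ell$. Hence $\mathbb E\hat Z\le Cr\ell$ and $\mathbb E\hat Z^2\le C(r\ell)^2$. Since $\mathbb E(Z-\hat Z)^2=\mathbb E\hat Z$,
$$\mathbb EZ^2\le Cr\ell. \tag{10}$$

Optional stopping at the counted times, followed by compensation, gives
$$\mathbb E[F_T(X_T,\eta_T)\,Z]=r\int_J\mathbb E\Big[\sum_{y\ne X_u}\mathbf 1\{X_uy\text{ is ready at }u\}\,F_u(y,\eta_u)\Big]du.$$
Fix $e=xy$. If $e$ does not ring in $(u-\ell,u)$, its marks in that interval do not affect $X_u$. If $e$ stays closed in that interval, its rings there do not affect $X_u$. Using these two facts in turn,
$$\begin{aligned}
&\mathbb E\big[\mathbf 1\{X_u=x,\ e\text{ is ready at }u\}\,F_u(y,\eta_u)\big]\\
&\qquad=p'\,\mathbb E\big[\mathbf 1\{X_u=x,\ \eta_{u-\ell}(e)=0,\ e\text{ does not ring in }(u-\ell,u)\}\,F_u(y,\eta_u+e)\big]\\
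&\qquad\ge p'e^{-r\ell}\,\mathbb E\big[\mathbf 1\{X_u=x,\ e\text{ is closed throughout }[u-\ell,u]\}\,F_u(y,\eta_u+e)\big].
\end{aligned}$$
Thus $\mathbb E[F_T(X_T,\eta_T)Z]\ge c\,r\ell\,S/n$. By Cauchy–Schwarz, (10) and $F_T^2\le F_T$, we get $\mathbb EF_T(X_T,\eta_T)\ge c\,r\ell\,(S/n)^2$.

**Step 2: removing the added edge.** Cover $J$ by *windows* as follows.

- If $r\le n$, use the single window $[t_0+\delta,T]$.
- If $r>n$, cut $J$ into $\lceil r/n\rceil$ equal windows. Each has length at least $\delta n/(2r)$.

In both cases every window has length at most $n/r$, and the total length is at most $2\delta$. For $u\in J$, let $b=b(u)$ be the right end of its window.

For $e=xy$, let $Y$ be a second walker in the same environment, started from $y$ at time $u$. Put
$$L=r\int_u^b\mathbf 1\{Y_v\in\{x,y\}\}\,dv,\qquad W=\begin{cases}g_b(Y_b,\eta_b)&\text{if }r\le n,\\ g_b(Y_b,\eta_b+e)&\text{if }r>n.\end{cases}$$
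We claim that
$$F_u(y,\eta_u+e)\ge\tfrac\delta4\,\mathbb E\big[\mathbf 1\{e\text{ is closed throughout }[u,b]\}\,e^{-L}(1-W)\,\big|\,\mathcal F_u\big]. \tag{11}$$

To see this, assume $\eta_u(e)=0$, and run the chains from $(y,\eta_u)$ and $(y,\eta_u+e)$ with the same marks and rings. Suppose $e$ has no opening mark in $[u,b]$. Then the first chain does not depend on the rings or closing marks of $e$.

Given the first chain, with probability $e^{-L}$ the edge $e$ never rings while $Y$ is at one of its endpoints. In that event the two walkers agree up to time $b$. Independently of this, if $r\le n$ then $e$ gets a closing mark in $[u,b]$ with probability at least $1-e^{-\delta/2}\ge\delta/4$. If $r>n$, it gets none with probability at least $e^{-\delta}\ge\delta/4$. Since $F_u=P_{b-u}F_b$, this proves (11).

For a fixed good trajectory, define a probability measure $\mathbf P$, with expectation $\mathbf E$, as follows. Choose $u$ uniformly in $J$. Choose $x$ from $K_{0,u}(x_0,\cdot)$ and, independently, $y$ uniformly in $H$. Then run $Y$ from $y$ at time $u$. Let $O$ be the event that $y\ne x$ and $xy$ is closed throughout $I$. Inserting (11) into the definition of $S$ gives
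$$S\ge\tfrac14\delta^2\gamma n\;\mathbb E\Big[\mathbf 1_{\rm good}\ \mathbf E\big[\mathbf 1_Oe^{-L}(1-W)\big]\Big]. \tag{12}$$

Goodness gives $\mathbf P(O^c)\le1/8$. Step 3 shows that
$$\mathbf EL\le7/\gamma,\qquad\mathbf EW\le1/4, \tag{13}$$
where $\eta+xx$ is read as $\eta$. Markov's inequality then gives $\mathbf P(L>56/\gamma)\le1/8$. So the inner expectation in (12) is at least $e^{-56/\gamma}(1-\frac18-\frac18-\frac14)$, and $S\ge cn$.

**Step 3: proof of (13).** Fix a good trajectory. Let $\mathcal L_u$ be the graph Laplacian of $\eta_u$, and let
$$\mathcal E_u(f)=\langle f,\mathcal L_uf\rangle=\sum_{zz'\text{ open at time }u}(f(z)-f(z'))^2.$$
Norms and inner products here use counting measure on $V$. The backward equation reads $\partial_uK_{u,v}=r\mathcal L_uK_{u,v}$.

*Local times.* Fix $y\in H$ and a window $[a,b]$. Put $\Gamma_u(z)=r\int_u^bK_{u,v}(z,y)\,dv$. Then
$$\Gamma_b=0,\qquad\sum_z\Gamma_u(z)=r(b-u)\le n,\qquad\tfrac12\partial_u\|\Gamma_u\|^2=r\mathcal E_u(\Gamma_u)-r\Gamma_u(y).$$
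Integrating the last identity gives $\int_a^b\mathcal E_u(\Gamma_u)\,du\le\int_a^b\Gamma_u(y)\,du$. By (8),
$$\Gamma_u(y)\le\frac1\gamma+\sqrt{\mathcal E_u(\Gamma_u)/\gamma}\le\frac3{2\gamma}+\frac12\mathcal E_u(\Gamma_u).$$
Combining the two bounds, $\int_a^b\Gamma_u(y)\,du\le3(b-a)/\gamma$. So the time spent at $y$ contributes at most $6/\gamma$ to $\mathbf EL$.

For any $u$ and $x$, the time spent at $x$ contributes
$$\frac r{|H|}\int_u^b\sum_{y\in H}K_{u,v}(y,x)\,dv\le\frac n{|H|}\le\frac1\gamma.$$
Hence $\mathbf EL\le7/\gamma$.

*The terminal value.* If $r\le n$, double stochasticity and (9) give $\mathbf EW\le\varepsilon_0n/|H|\le1/4$.

Suppose $r>n$. Fix $z\in V$ and a window $[a,b]$, and put $f_u=K_{u,b}(\cdot,z)$. Then $\sum_yf_u(y)=1$, $\|f_b\|=1$ and $\frac12\partial_u\|f_u\|^2=r\mathcal E_u(f_u)$. So $\int_a^b\mathcal E_u(f_u)\,du\le1/(2r)$. By (8),
$$\sum_{y\in H}f_u(y)^2\le\frac1{|H|}+\frac{\mathcal E_u(f_u)}\gamma.$$
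Sum over $z$, and average over $u$ and $y$. Since $b-a\ge\delta n/(2r)$,
$$\mathbf E\sum_zK_{u,b}(y,z)^2\le\frac n{|H|}\Big(\frac1{|H|}+\frac1{\gamma\delta n}\Big)\le\frac2{\gamma^2\delta n}.$$
By (9), $\|g_b(\cdot,\eta_b+xy)\|^2\le\varepsilon_0n$ for all $x$ and $y$. Cauchy–Schwarz now gives $\mathbf EW\le\sqrt{2\varepsilon_0/(\gamma^2\delta)}=1/4$. This proves (13), and with it Lemma 10. ∎
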